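\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\co}{co}
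\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Norm attaining multilinear forms on $C(K)$ spaces]{On norm attaining multilinear forms on spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alaminos, Choi, Kim and Pay\'a proved in 1998 that norm attaining bilinear forms are dense on every real or complex space $C_0(L)$. We settle the corresponding problem for $N$-linear forms with $N\geq 3$. The answer depends on the scalar field. On every complex $C(K)$, and in fact on every unital $C^*$-algebra, norm attaining $N$-linear forms and norm attaining $N$-homogeneous polynomials are dense for all $N$. On the real space $C[0,1]$, and on the complex space $C_0(\R)$, norm attaining trilinear forms are not dense. We determine all second countable locally compact spaces for which denseness holds. The positive result comes from optimizing over the translates of a map. Combined with the range-side optimization method for quasi norm attaining operators, this also shows that compact operators from a unital $C^*$-algebra into any Banach space are limits of norm attaining compact operators. The counterexample also yields bilinear maps into Hilbert space that cannot be approximated by norm attaining ones, and the failure of the trilinear Bishop-Phelps-Bollob\'as theorem on $c_0$.
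\end{abstract}

\maketitle

\section{Introduction}

The scalar field $\KK$ is $\R$ or $\C$, and $\T$ is the set of scalars of modulus one. The closed unit ball of a Banach space $X$ is $B_X$. We write $\Lin(X_1,\dots,X_N;Y)$ for the space of bounded $N$-linear maps and $\mathcal P(^NX;Y)$ for the space of continuous $N$-homogeneous polynomials. Both carry the supremum norm over the unit balls, and a map \emph{attains its norm} when that supremum is a maximum. The $N$-linear forms on $X\times\dots\times X$ make up $\Lin(^NX)$, and $\NA(^NX)$ consists of those attaining their norm. The letters $K$ and $L$ stand for a compact and a locally compact Hausdorff space, respectively.

The search for multilinear versions of the Bishop-Phelps theorem began with R.~Aron, C.~Finet and E.~Werner \cite{AFW}. They showed that $\NA(^NX)$ is dense in $\Lin(^NX)$ when $X$ has the Radon-Nikod\'ym property (RNP). Polynomials were treated by Y.~S.~Choi and S.~G.~Kim \cite{CK}. Some hypothesis is needed already for $N=2$ \cite{AAP}, and $L_1[0,1]$ is a counterexample \cite{Choi}. Denseness for one value of $N$ need not imply it for the next \cite{JP}. If the norm is only required to be attained on the bidual, then denseness always holds: see \cite{AGM} for multilinear maps and J.~Falc\'o's recent paper \cite{Falco} for polynomials. The survey \cite{Acosta} describes the earlier part of this story.

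For spaces of continuous functions, J.~Alaminos, Y.~S.~Choi, S.~G.~Kim and R.~Pay\'a \cite{ACKP} proved that $\NA(^2C_0(L))$ is always dense. In the complex case this was later strengthened to a Bishop-Phelps-Bollob\'as theorem \cite{KLM}. The proof in \cite{ACKP} follows W.~Schachermayer \cite{Sch} and rests on the weak compactness of all operators from $C_0(L)$ to its dual. Operators from $C[0,1]$ to $\Lin(^2C[0,1])$ need not be weakly compact, so the argument stops at $N=2$. Higher degrees are understood for scattered spaces (see \cite{CK,CGKM}), where every form is a limit of forms of finite type. To our knowledge the following question has remained open otherwise, even for $C[0,1]$ and over either field.

\begin{problem}\label{problem:main}
Let $N\geq3$. Are the norm attaining $N$-linear forms on $C(K)$, or on $C_0(L)$, dense in the space of all bounded $N$-linear forms?
\end{problem}

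We show that the answer is yes for every complex $C(K)$, and no for the real space $C[0,1]$ and for the complex space $C_0(\R)$.

For vector-valued maps we use an idea of G.~Choi, Y.~S.~Choi, M.~Jung and M.~Mart\'in \cite[Theorem~3.1]{CCJM}. Given an operator $T$, they leave the domain aside and optimize the norm over the set $\overline{T(B_X)}$ in the range. If this is an RNP set, the Bourgain-Stegall principle gives a maximizer after a small linear perturbation, and a rank-one correction of $T$ absorbs that perturbation. The new operator \emph{quasi attains} its norm: the maximum is reached in the closure of the image, but perhaps not in the image. The same holds for multilinear maps and polynomials with values in a space with the RNP \cite[\S3.2]{CCJM}.

Every scalar form quasi attains its norm, so this result says nothing directly about Problem~\ref{problem:main}. We work with a different map. When the domain is a unital algebra, consider
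\[
a\longmapsto T_a,\qquad\text{where } T_a(x)=T(ax).
\]
A point in the closed convex hull of its image is itself a map of the same type as $T$. The correction used in \cite{CCJM} turns a perturbed maximizer into a map which really attains its norm, at the unit of the algebra. Translating back by a unitary gives an approximation of $T$.

Section~\ref{sect:first} collects a known positive case and two reductions. Section~\ref{sect:positive} carries out the plan above (Theorem~\ref{theo:positive}). It gives denseness for multilinear forms and polynomials on all unital complex $C^*$-algebras, and for multilinear forms on real $C(K)$ when $K$ is totally disconnected (Corollary~\ref{coro:forms}). It also gives an approximation theorem for compact operators on unital $C^*$-algebras (Corollary~\ref{coro:compact}).

In Section~\ref{sect:negative} we prove, by a direct construction, that the supply of unitaries cannot be dispensed with. There is a trilinear form such that every nearby form can attain its norm only at functions of large modulus on many prescribed finite sets. Connectedness in the real case, or vanishing at infinity in either case, rules such functions out (Theorem~\ref{theo:negative}). Together, the two theorems solve Problem~\ref{problem:main} for all second countable $L$ (Corollary~\ref{coro:classification}). The construction also shows that quasi attainment cannot be improved to attainment in \cite[\S3.2]{CCJM}, even for bilinear maps from $C[0,1]\times C[0,1]$ to $\ell_2$ (Corollary~\ref{coro:Hilbert}). Section~\ref{sect:open} lists some questions that we leave open.

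\section{Denseness of norm attaining forms: first examples and reductions}\label{sect:first}

The following case is known (compare \cite{CK,CGKM}). We include the argument because it is part of our classification.

\begin{prop}\label{prop:countable}
If $L$ is countable, then $\NA(^NC_0(L))$ is dense in $\Lin(^NC_0(L))$ for every $N$.
\end{prop}

\begin{proof}
We show by induction that $\Lin(^NC_0(L))$ is the closed span of the products of $N$ point evaluations. For $N=1$ this is the equality $C_0(L)^*=\ell_1(L)$. Suppose it holds for $N$. Then $Y=\Lin(^NC_0(L))$ is a separable dual space, so it contains no copy of $c_0$. By Pe\l czy\'nski's theorem \cite{Pel}, every operator $C_0(L)\longrightarrow Y$ is weakly compact. Its adjoint takes values in $\ell_1(L)$, so the operator is compact by Schur's theorem. As $\ell_1(L)$ has the approximation property, it is a limit of finite-rank operators. This proves the claim for $N+1$.

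A finite combination of products of evaluations depends only on the restrictions of its arguments to a finite set $F$. Restriction maps $B_{C_0(L)}$ onto the compact set $B_{\ell_\infty(F)}$, so such a form attains its norm.
\end{proof}

The next observation, also known \cite{JP}, reduces negative results to the trilinear case.

\begin{lemma}\label{lemma:degree}
If $\NA(^{N+1}X)$ is dense in $\Lin(^{N+1}X)$, then $\NA(^NX)$ is dense in $\Lin(^NX)$.
\end{lemma}

\begin{proof}
Take $T\in\Lin(^NX)$ and $\psi\in X^*$ of norm one, and let $0<\delta<1/2$. Choose $S$ with $\|S-T\otimes\psi\|<\delta$ that attains its norm at some $(x_1,\dots,x_{N+1})$. Then $|\psi(x_{N+1})|\geq1-2\delta$. The form $S(\cdot,\dots,\cdot,x_{N+1})/\psi(x_{N+1})$ attains its norm and lies within $\delta/(1-2\delta)$ of $T$.
\end{proof}

Our positive results cover three settings at once. In each of them we have a unital Banach algebra $\A$ and, for every Banach space $Y$, a space $\F(Y)$ of maps from $\A$ to $Y$.
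\begin{enumerate}
\item[(M)] $\A=\A_1\oplus_\infty\dots\oplus_\infty\A_N$, where the $\A_j$ are unital complex $C^*$-algebras, and $\F(Y)=\Lin(\A_1,\dots,\A_N;Y)$.
\item[(R)] The same, with real scalars and $\A_j=C(K_j)$, where each $K_j$ is totally disconnected.
\item[(P)] $\A$ is a unital complex $C^*$-algebra and $\F(Y)=\mathcal P(^N\A;Y)$.
\end{enumerate}
In all three, $\|T\|=\sup\{\|T(x)\|\colon x\in B_\A\}$. Let $\U$ be the unitary group of $\A$. In (R), it consists of the $N$-tuples of continuous functions with values $\pm1$.

\begin{lemma}\label{lemma:norming}
In each of these settings, $\|T\|=\sup\{\|T(u)\|\colon u\in\U\}$ for all $T\in\F(Y)$.
\end{lemma}

\begin{proof}
In (M) and (P) we use L.~Harris's M\"obius transformations \cite{Harris}. For $\|a\|<1$, the function
\[
u(\lambda)=(1-aa^*)^{-1/2}(\lambda+a)(1+\lambda a^*)^{-1}(1-a^*a)^{1/2}
\]
is holomorphic near the closed unit disc, takes unitary values on $\T$, and satisfies $u(0)=a$. Apply the maximum principle to $T\circ u$.

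In (R), the locally constant functions are dense in $B_{C(K_j)}$, and each of them is a convex combination of continuous functions with values $\pm1$. Apply this in one variable at a time.
\end{proof}

\section{Optimization over the translates of a map: a positive result}\label{sect:positive}

Throughout this section we are in one of the settings (M), (R) or (P). A closed bounded convex set is an \emph{RNP set} if all its nonempty subsets are dentable. Weakly compact convex sets are examples \cite{Bourgin}.

\begin{definition}
For $T\in\F(Y)$ and $a\in\A$, the \emph{translate} $T_a\in\F(Y)$ is given by $T_a(x)=T(ax)$. We put
\[
D_T=\overline{\co}\,\{\theta T_a\colon\theta\in\T,\ a\in B_\A\}\subseteq\F(Y).
\]
\end{definition}

\begin{theorem}\label{theo:positive}
Let $T\in\F(Y)$ and $\eps>0$. Suppose that
\begin{enumerate}
\item[\textup{(a)}] $D_T$ is an RNP set, or
\item[\textup{(b)}] $Y=\KK$.
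\end{enumerate}
Then there is $S\in\F(Y)$ with $\|S-T\|<\eps$ which attains its norm at an element of $\U$.
\end{theorem}

We need one optimization principle for each case. Complex spaces are covered by passing to the underlying real space.

\begin{lemma}[Bourgain-Stegall, {\cite[Theorem~14]{Stegall}}]\label{lemma:Stegall}
Let $D$ be a nonempty RNP set in a Banach space $E$, let $\varphi\colon D\longrightarrow\R$ be upper semicontinuous and bounded above, and let $\delta>0$. There are $\Lambda\in E^*$ with $\|\Lambda\|<\delta$ and $R\in D$ such that $\varphi+\re\Lambda$ attains its supremum over $D$ at $R$, and every maximizing sequence converges to $R$.
\end{lemma}

\begin{lemma}[Br\o ndsted-Rockafellar, \cite{BR}]\label{lemma:BR}
Let $D$ be a closed bounded convex subset of a Banach space $E$ and let $\delta>0$. Suppose that $\Gamma\in E^*$ and $Q\in D$ satisfy $\re\Gamma(Q)>\sup_D\re\Gamma-\delta^2$. There are $\Lambda\in E^*$ and $R\in D$, with $\|\Lambda\|\leq\delta$ and $\|R-Q\|\leq\delta$, such that $\re(\Gamma+\Lambda)$ attains its supremum over $D$ at $R$.
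\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:positive}]
Assume that $\|T\|=1$ and fix $0<\delta<\min\{\eps,1\}/2$. The set $D=D_T$ is balanced and lies in the unit ball of $\F(Y)$.

We begin with three facts about translates. For $x\in B_\A$, the map $Q\longmapsto Q_x$ is a linear contraction on $\F(Y)$, and $(T_a)_x=T_{ax}$. Hence
\begin{equation}\label{eq:invariant}
Q_x\in D\quad\text{and}\quad Q_x(\one)=Q(x)\qquad\text{for all }Q\in D,\ x\in B_\A.
\end{equation}
Next, for $Q\in\F(Y)$ and $\Lambda\in\F(Y)^*$, the function $x\longmapsto\Lambda(Q_x)$ belongs to $\F(\KK)$ and has norm at most $\|\Lambda\|\|Q\|$. This is clear in (M) and (R). In (P), if $\check Q$ is the symmetric $N$-linear map of $Q$, then the function is the diagonal of the $N$-linear form
\[
(x_1,\dots,x_N)\longmapsto\Lambda\bigl(w\mapsto\check Q(x_1w,\dots,x_Nw)\bigr).
\]
Finally, Lemma~\ref{lemma:norming} applied to the functions $x\longmapsto\Lambda(T_x)$, together with the Hahn-Banach theorem, gives
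\begin{equation}\label{eq:hull}
D=\overline{\co}\,\{\theta T_u\colon\theta\in\T,\ u\in\U\}.
\end{equation}

We claim that there are $R\in D$, $\Lambda\in\F(Y)^*$, a unit vector $e\in Y$, $\theta\in\T$ and $u\in\U$ such that $\|\Lambda\|\leq\delta$, $\|R-\theta T_u\|\leq\delta$, and
\begin{equation}\label{eq:max}
\|Q(\one)+\Lambda(Q)e\|\leq\|R(\one)+\Lambda(R)e\|\qquad\text{for all }Q\in D.
\end{equation}

\emph{Case} (a). Apply Lemma~\ref{lemma:Stegall} to $\varphi(Q)=\|Q(\one)\|$, and let $M=\varphi(R)+\re\Lambda(R)$. Since $D$ is balanced,
\[
\|Q(\one)\|+|\Lambda(Q)|\leq M\qquad\text{for all }Q\in D.
\]
Taking $Q=R$ shows that $\Lambda(R)=|\Lambda(R)|$. As $\sup_D\varphi=1$, we also get $M\geq1$, and so $R(\one)\neq0$. With $e=R(\one)/\|R(\one)\|$, the right-hand side of \eqref{eq:max} equals $M$, and \eqref{eq:max} follows. The function $\varphi+\re\Lambda$ is convex and continuous, so by \eqref{eq:hull} it has a maximizing sequence of the form $(\theta_nT_{u_n})$. This sequence converges to $R$, which provides $\theta$ and $u$.

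\emph{Case} (b). By Lemma~\ref{lemma:norming}, choose $u\in\U$ and $\theta\in\T$ with $\theta T(u)>1-\delta^2$. Apply Lemma~\ref{lemma:BR} to the functional $\Gamma(Q)=Q(\one)$ and the point $\theta T_u$. Since $D$ is balanced, \eqref{eq:max} holds with $e=1$. This proves the claim.

In both cases, define $S_0\in\F(Y)$ by
\[
S_0(x)=R(x)+\Lambda(R_x)\,e\qquad\text{for }x\in\A.
\]
For $x\in B_\A$, \eqref{eq:invariant} and \eqref{eq:max} give
\[
\|S_0(x)\|=\|R_x(\one)+\Lambda(R_x)e\|\leq\|R(\one)+\Lambda(R)e\|=\|S_0(\one)\|.
\]
Thus $S_0$ attains its norm at $\one$, and $\|S_0-\theta T_u\|\leq2\delta$. Multiplication by $u^{-1}$ is an isometry of $\A$ onto itself. Therefore $S(x)=\overline\theta S_0(u^{-1}x)$ attains its norm at $u$ and satisfies $\|S-T\|\leq2\delta<\eps$.
\end{proof}

\begin{remark}\label{remark:proof}
The proof gives some further information.
\begin{enumerate}
\item[(a)] $S$ is the sum of an element of $D_T$ and a map with one-dimensional range. All its values lie in the closed linear span of $T(\A)$.
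\item[(b)] If $Y=\KK$, $\|T\|=1$ and $u\in\U$ satisfies $|T(u)|>1-\delta^2$, then some $S$ with $\|S-T\|\leq2\delta$ attains its norm at that same $u$.
\item[(c)] The predual of $\F(\KK)$ is a projective, or symmetric projective, tensor product, and it is a unital Banach algebra. Up to the constants, (b) says that its norm is strongly subdifferentiable at the unit. This is known for all unital Banach algebras \cite{MMPR}, and it gives another route to the scalar case. Its bearing on Problem~\ref{problem:main} seems not to have been noticed.
\end{enumerate}
\end{remark}

The scalar case is the positive half of our answer.

\begin{corollary}\label{coro:forms}
Let $N\in\N$.
\begin{enumerate}
\item[\textup{(a)}] On every unital complex $C^*$-algebra, and in particular on every complex $C(K)$, the norm attaining $N$-linear forms are dense among all bounded $N$-linear forms. The same is true for scalar $N$-homogeneous polynomials.
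\item[\textup{(b)}] If $K$ is totally disconnected, then $\NA(^NC(K))$ is dense in $\Lin(^NC(K))$ also in the real case.
\end{enumerate}
\end{corollary}

\subsection{An application: compact operators on $C^*$-algebras}

Compact operators cannot always be approximated by norm attaining ones \cite{Martin}. They can when the domain is $C(K)$ \cite{JW}. Case (a) of Theorem~\ref{theo:positive} gives the noncommutative version. It covers $\Lin(\ell_2,\ell_2)$, which fails the approximation property \cite{Sz}.

\begin{corollary}\label{coro:compact}
Let $\A$ be a unital complex $C^*$-algebra and let $Y$ be any complex Banach space. Every compact operator $T\colon\A\longrightarrow Y$ is a limit of norm attaining compact operators. If $T$ has finite rank, they can be chosen with range inside $T(\A)$.
\end{corollary}

\begin{proof}
We use (M) with $N=1$. Here $D_T$ is the closure of $\widehat T(B_\A)$, where $\widehat T\colon\A\longrightarrow\Lin(\A,Y)$ is the operator $a\longmapsto T_a$. Note that $T\longmapsto\widehat T$ is a linear isometry.

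Every operator from $\A$ to $\A^*$ is weakly compact \cite{Akemann}. So $\widehat T$ is weakly compact when $T$ is a functional, and hence when $T$ has finite rank. For general compact $T$, embed $Y$ isometrically into a space $\ell_\infty(I)$. This space has the approximation property, so $T$ is a limit of finite-rank operators into it. Therefore $\widehat T$ is weakly compact as a map into $\Lin(\A,\ell_\infty(I))$, and hence as a map into the closed subspace $\Lin(\A,Y)$.

Thus $D_T$ is an RNP set, and all its elements are compact operators. Theorem~\ref{theo:positive} and Remark~\ref{remark:proof}.(a) finish the proof.
\end{proof}

\section{Trilinear forms far from the norm attaining ones: a negative result}\label{sect:negative}

\begin{theorem}\label{theo:negative}
Let $L$ be uncountable and second countable. Suppose that
\begin{enumerate}
\item[\textup{(a)}] $L$ is not compact, or
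\item[\textup{(b)}] $\KK=\R$, and $L$ is compact but not totally disconnected.
\end{enumerate}
Then $\NA(^NC_0(L))$ is not dense in $\Lin(^NC_0(L))$ for any $N\geq3$.
\end{theorem}

The proof has three ingredients. The first is an inequality satisfied by every norm attaining trilinear form, on the region where the first maximizing function has modulus less than one.

\begin{lemma}\label{lemma:necessary}
Let $S\in\Lin(^3C_0(L))$ attain its norm at $(f,g,h)$. Let $(\phi_k,x_k,y_k)$ be finitely many triples in $C_0(L)$ such that, pointwise on $L$,
\[
|f|+|\phi_k|\leq1\ \text{ for every }k,\qquad\sum_k|x_k|\leq1,\qquad\sum_k|y_k|\leq1.
\]
Then $\sum_k|S(\phi_k,x_k,y_k)|\leq3\|S\|$.
\end{lemma}

\begin{proof}
After multiplying $S$ by a scalar in $\T$, we may assume that $S(f,g,h)=\|S\|$. Since $\|f+\theta\phi_k\|\leq1$ for all $\theta\in\T$, we have
\begin{equation}\label{eq:room}
|S(\phi_k,x,y)|\leq\|S\|\|x\|\|y\|-\re S(f,x,y)\qquad\text{for all }x,y.
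\end{equation}
Let $\sigma,\sigma'$ be independent random signs. The functions
\[
x=(1-|x_k|)g+\sigma x_k,\qquad y=(1-|y_k|)h+\sigma'y_k
\]
lie in the unit ball, and $S(\phi_k,x_k,y_k)=\E\,\sigma\sigma'S(\phi_k,x,y)$. Taking expectations in \eqref{eq:room} gives
\begin{align*}
|S(\phi_k,x_k,y_k)|&\leq\|S\|-\re S\bigl(f,(1-|x_k|)g,(1-|y_k|)h\bigr)\\
&=\re\bigl[S(f,|x_k|g,h)+S(f,g,|y_k|h)-S(f,|x_k|g,|y_k|h)\bigr].
\end{align*}
Sum over $k$. By linearity, each of the first two sums has modulus at most $\|S\|$. So does the third, because for independent random signs $\sigma_k$ it equals
\[
\E\,S\Bigl(f,\sum_k\sigma_k|x_k|g,\sum_k\sigma_k|y_k|h\Bigr).\qedhere
\]
\end{proof}

The second ingredient is a bounded form that violates this inequality badly. It is built from random sign matrices with many more columns than rows. Suitably normalized, such a matrix almost preserves the Euclidean norm of any fixed vector with high probability, although its operator norm is large. This is the phenomenon behind the Johnson-Lindenstrauss lemma \cite{JL}. We need only a variance estimate.

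Put $d_n=2^n$ and $m_n=16^n$, and let $\Omega_n$ be the set of $d_n\times m_n$ matrices with entries $\pm1$. Consider the Cantor set
\[
\Delta=\prod_{n=1}^\infty\bigl(\Omega_n\times\{1,\dots,d_n\}\times\{-1,1\}\bigr)
\]
with the product of the uniform probabilities. We write its points as $(\omega,j,r)$, with $n$-th coordinate $(\omega_n,j_n,r_n)$. For $x\in C(\Delta)$ and $y\in L_2(\Delta)$, set
\[
x^{(n)}(\omega)=\iint x(\omega,j,r)\,r_n\,dj\,dr,\qquad
y^{[n]}(\omega,j)=\int y(\omega,j,r)\,r_n\,dr.
\]
For $\xi=(\xi_n)$ in the $\ell_\infty$-sum of the spaces $\ell_\infty^{m_n}$, set
\[
H_n(\omega,j)=\frac1{\sqrt{m_n}}\sum_{a=1}^{m_n}\omega_n(j_n,a)\,\xi_n(a).
\]
We define
\begin{equation}\label{eq:V}
V(\xi,x,y)=\sum_{n=1}^\infty\iint x^{(n)}(\omega)\,y^{[n]}(\omega,j)\,H_n(\omega,j)\,dj\,d\omega.
\end{equation}

\begin{lemma}\label{lemma:bounded}
The series \eqref{eq:V} converges absolutely, and $|V(\xi,x,y)|\leq2\|\xi\|_\infty\|x\|_\infty\|y\|_2$.
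\end{lemma}

\begin{proof}
Assume that the three norms are at most one. Bessel's inequality gives
\[
\sum_n|x^{(n)}(\omega)|^2\leq1\ \text{ for every }\omega,\qquad\sum_n\iint|y^{[n]}|^2\,dj\,d\omega\leq1.
\]
Let $w_n(\omega)=\int|H_n(\omega,j)|^2\,dj$. By the Cauchy-Schwarz inequality,
\[
\sum_n\iint\bigl|x^{(n)}y^{[n]}H_n\bigr|\leq\Bigl(\int\sum_n|x^{(n)}|^2w_n\,d\omega\Bigr)^{1/2}\leq\bigl(\E\sup_nw_n\bigr)^{1/2}.
\]
For independent random signs $\sigma_a$ and scalars $c_a$, expanding the fourth power shows that
\begin{equation}\label{eq:fourth}
\E\Bigl|\sum_a\sigma_ac_a\Bigr|^4\leq3\Bigl(\sum_a|c_a|^2\Bigr)^2.
\end{equation}
Hence $w_n$ is the average of $d_n$ independent random variables, one for each row of $\omega_n$, each with mean at most $1$ and second moment at most $3$. So $\E w_n\leq1$, and the variance of $w_n$ is at most $3\cdot2^{-n}$. It follows that
\[
\E\sup_nw_n\leq1+\Bigl(\sum_n\E(w_n-\E w_n)^2\Bigr)^{1/2}\leq1+\sqrt3<4.\qedhere
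\]
\end{proof}

We now move $V$ to $C_0(L)$. Suppose we are given a continuous map $\kappa\colon\Delta\longrightarrow L$ and finite sets $F_n\subseteq L$, each consisting of $m_n$ distinct points $t_{n,1},\dots,t_{n,m_n}$. Define
\[
V_L(f,g,h)=V\bigl((f|_{F_n})_n,\ g\circ\kappa,\ h\circ\kappa\bigr)\qquad\text{for }f,g,h\in C_0(L).
\]
Then $\|V_L\|\leq2$. We say that $\kappa$ \emph{determines the $n$-th coordinate} if any two points with the same image under $\kappa$ have the same $n$-th coordinate.

The third ingredient says that the violation of Lemma~\ref{lemma:necessary} survives perturbations of a fixed size.

\begin{prop}\label{prop:key}
Let $S\in\Lin(^3C_0(L))$ attain its norm at $(f,g,h)$, and put $U=\{t\in L\colon|f(t)|<1/2\}$. Suppose that
\[
\|S-V_L-W\|\leq\tfrac12,
\]
where $W\in\Lin(^3C_0(L))$ vanishes whenever its first argument is supported in $U$. If $F_n\subseteq U$ and $\kappa$ determines the $n$-th coordinate, then $2^n\leq48\|S\|$.
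\end{prop}

\begin{proof}
Write $d=d_n$ and $m=m_n$. Choose continuous functions $e_1,\dots,e_m\colon L\longrightarrow[0,1]$ with disjoint compact supports contained in $U$, such that $e_a(t_{n,a})=1$.

The sets $\{\omega_n=\alpha,\ j_n=i,\ r_n=\pm1\}$, for $\alpha\in\Omega_n$ and $1\leq i\leq d$, form a finite partition of $\Delta$. Their images under $\kappa$ are disjoint compact sets. By Urysohn's lemma, there are real functions $y_{\alpha,i}\in C_0(L)$ of norm one, with disjoint supports, such that
\[
y_{\alpha,i}\circ\kappa=r_n\,\chi_{\{\omega_n=\alpha,\ j_n=i\}}.
\]
Put
\[
x_\alpha=\sum_{i=1}^dy_{\alpha,i},\qquad\phi_{\alpha,i}=\sum_{a=1}^m\alpha(i,a)\,e_a,
\]
and define, for any $G\in\Lin(^3C_0(L))$,
\[
\tau(G)=\sum_{\alpha\in\Omega_n}\sum_{i=1}^dG\bigl(\phi_{\alpha,i},\ \tfrac1dx_\alpha,\ y_{\alpha,i}\bigr).
\]

\emph{Step 1: $|\tau(S)|\leq6\|S\|$ and $\tau(W)=0$.} The triples $(\frac12\phi_{\alpha,i},\frac1dx_\alpha,y_{\alpha,i})$ satisfy the hypotheses of Lemma~\ref{lemma:necessary}. Indeed, the $x_\alpha$ have norm one and disjoint supports, and each of them occurs $d$ times. This gives the first assertion. The second holds because each $\phi_{\alpha,i}$ is supported in $U$.

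\emph{Step 2: $\tau(V_L)=2^n$.} We have $x_\alpha\circ\kappa=r_n\chi_{\{\omega_n=\alpha\}}$. So only the $n$-th term of \eqref{eq:V} contributes to $V_L(\phi_{\alpha,i},x_\alpha,y_{\alpha,i})$. Its integrand vanishes outside the set $\{\omega_n=\alpha,\ j_n=i\}$, which has probability $1/(d|\Omega_n|)$. On that set it equals
\[
\frac1{\sqrt m}\sum_{a=1}^m\alpha(i,a)^2=\sqrt m.
\]
Summing over the $d|\Omega_n|$ pairs $(\alpha,i)$ gives $\tau(V_L)=\sqrt m/d=2^n$.

\emph{Step 3: $|\tau(G)|\leq\sqrt3\,2^n\|G\|$ for every $G$.} Let $s_1,\dots,s_m$ and $\sigma_\alpha$, for $\alpha\in\Omega_n$, be independent random signs. Put
\[
b_{\alpha,i}=\sgn\sum_as_a\alpha(i,a),\qquad c=\E\Bigl|\sum_as_a\Bigr|,
\]
where $\sgn0=0$. By symmetry, $\E\,s_a\alpha(i,a)b_{\alpha,i}$ does not depend on $a$, and its sum over $a$ is $c$. Hence $\E\,s_ab_{\alpha,i}=\alpha(i,a)\,c/m$. The random functions
\[
u=\sum_as_ae_a,\qquad v=\sum_\alpha\sigma_\alpha x_\alpha,\qquad w=\sum_{\alpha,i}\sigma_\alpha b_{\alpha,i}\,y_{\alpha,i}
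\]
lie in the unit ball. Averaging first over the $\sigma_\alpha$ and then over the $s_a$, we obtain
\[
\E\,G(u,v,w)=\frac cm\sum_{\alpha,i,a}\alpha(i,a)\,G(e_a,x_\alpha,y_{\alpha,i})=\frac{cd}m\,\tau(G).
\]
H\"older's inequality and \eqref{eq:fourth} give $m\leq c^{2/3}(3m^2)^{1/3}$, that is, $c\geq\sqrt{m/3}$. Therefore
\[
|\tau(G)|\leq\frac{\sqrt{3m}}d\,\|G\|=\sqrt3\,2^n\|G\|.
\]

Apply Step 3 to $G=S-V_L-W$. Together with Steps 1 and 2, this yields
\[
6\|S\|\geq|\tau(S)|\geq2^n\Bigl(1-\frac{\sqrt3}2\Bigr)\geq\frac{2^n}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:negative}]
By Lemma~\ref{lemma:degree}, it suffices to treat $N=3$. The space $L$ is Polish and uncountable, so there is a homeomorphic embedding $\kappa\colon\Delta\longrightarrow L$. It determines every coordinate.

(a) As $L$ is metrizable and not compact, it contains an infinite closed discrete set. Choose the $F_n$ to be disjoint subsets of it. Suppose that $S$ attains its norm at $(f,g,h)$ and that $\|S-V_L\|\leq1/2$. Since $f$ vanishes at infinity, $|f|<1/2$ on $F_n$ for all large $n$. Proposition~\ref{prop:key}, with $W=0$, gives $2^n\leq48\|S\|$ for all large $n$, which is impossible.

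(b) Let $C\subseteq L$ be a connected set containing two distinct points $p$ and $q$. Every nonempty relatively open subset of $C$ is infinite, and $C$ has a countable base. We may therefore choose the sets $F_n\subseteq C$ so that every nonempty relatively open subset of $C$ contains infinitely many of them. Define
\[
W(f,g,h)=12\bigl(f(p)-f(q)\bigr)g(p)h(p),
\]
so that $\|W\|=24$.

Suppose that $S$ attains its norm at $(f,g,h)$ and that $\|S-V_L-W\|\leq1/2$. Then $\|S-W\|\leq5/2$, and so
\[
12\,|f(p)-f(q)|\geq|W(f,g,h)|\geq\|S\|-\tfrac52\geq19.
\]
Thus $|f(p)-f(q)|>3/2$. This means that $f(p)$ and $f(q)$ have opposite signs and modulus greater than $1/2$. In particular, $p$ and $q$ are not in $U=\{|f|<1/2\}$, so $W$ vanishes whenever its first argument is supported in $U$.

The real function $f$ changes sign on the connected set $C$, so it has a zero there. Hence $U\cap C$ is nonempty, and it contains infinitely many $F_n$. This contradicts Proposition~\ref{prop:key}.
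\end{proof}

We can now give the full answer to Problem~\ref{problem:main} for separable spaces $C_0(L)$.

\begin{corollary}\label{coro:classification}
Let $L$ be second countable. The following assertions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\NA(^NC_0(L))$ is dense in $\Lin(^NC_0(L))$ for every $N$.
\item[\textup{(b)}] $\NA(^NC_0(L))$ is dense in $\Lin(^NC_0(L))$ for some $N\geq3$.
\item[\textup{(c)}] One of the following holds: $L$ is countable; $L$ is compact and $\KK=\C$; $L$ is compact and totally disconnected.
\end{enumerate}
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is Theorem~\ref{theo:negative}. The implication (c)$\Rightarrow$(a) follows from Proposition~\ref{prop:countable} and Corollary~\ref{coro:forms}.
\end{proof}

In particular, the theorem of \cite{ACKP} cannot be extended beyond $N=2$. The example $C_0(\R)$ also shows that Corollary~\ref{coro:forms}.(a) fails for multilinear forms on $C^*$-algebras without a unit.

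\subsection{An application: quasi attainment versus attainment}

Norm attaining linear operators from the real space $C[0,1]$ to $\ell_2$ are dense \cite{Sch}. So are quasi norm attaining multilinear maps with values in $\ell_2$ \cite[\S3.2]{CCJM}. The two statements cannot be combined.

\begin{corollary}\label{coro:Hilbert}
In the real case, the norm attaining bilinear maps are not dense in $\Lin(C[0,1],C[0,1];\ell_2)$.
\end{corollary}

\begin{proof}
Identify $\ell_2$ with $L_2(\Delta)$. Bilinear maps into this space correspond to trilinear forms on $C[0,1]\times C[0,1]\times L_2(\Delta)$, and the correspondence preserves norms and norm attainment.

Let such a form $S$ satisfy $S(f,g,h)=\|S\|$ with $f,g,h$ in the unit balls. We first check that Lemma~\ref{lemma:necessary} remains true when the condition on the $y_k$ is replaced by $\sum_k\|y_k\|_2^2\leq1$. Use \eqref{eq:room} with $x=(1-|x_k|)g+\sigma x_k$ and $y=h+\sigma'y_k$. Since $\E\|y\|_2\leq1+\frac12\|y_k\|_2^2$, we get
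\[
|S(\phi_k,x_k,y_k)|\leq\tfrac12\|S\|\|y_k\|_2^2+S(f,|x_k|g,h).
\]
The sum over $k$ is at most $\frac32\|S\|$.

Take $\kappa$ and the $F_n$ as in the proof of Theorem~\ref{theo:negative}.(b), with $C=[0,1]$, $p=0$ and $q=1$. Replace $V_L$ and $W$ by
\[
V\bigl((f|_{F_n})_n,\ g\circ\kappa,\ y\bigr)\qquad\text{and}\qquad12\bigl(f(0)-f(1)\bigr)g(0)\int_\Delta y.
\]
The first form has norm at most $2$ by Lemma~\ref{lemma:bounded}, and the second has norm $24$. In the proof of Proposition~\ref{prop:key}, use $y_{\alpha,i}\circ\kappa$ as the third argument. The squares of the $L_2$ norms of these functions add up to $1$, so Step 1 holds. Step 2 is unchanged. Step 3 holds because $\|w\circ\kappa\|_2\leq1$. The proof of Theorem~\ref{theo:negative}.(b) now applies word for word.
\end{proof}

\subsection{An application: the Bishop-Phelps-Bollob\'as property on $c_0$}

A space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for trilinear forms} if for every $\eps>0$ there is $\eta>0$ with the following property. Whenever $T\in\Lin(^3X)$ has norm one and $|T(f,g,h)|>1-\eta$ for some unit vectors $f,g,h$, there is $S$ with $\|S-T\|<\eps$ that attains its norm at a triple whose entries are within $\eps$ of $f$, $g$ and $h$. The bilinear version holds for complex $c_0$ \cite{KLM}.

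\begin{corollary}
The space $c_0$, real or complex, fails the Bishop-Phelps-Bollob\'as property for trilinear forms.
\end{corollary}

\begin{proof}
Take $L=\N$ and disjoint sets $F_n$. For each $k$, let $\kappa_k\colon\Delta\longrightarrow\N$ be an injective function of the first $k$ coordinates, and let $V_k$ be the corresponding form $V_L$. As $g$ runs through $B_{c_0}$, the function $g\circ\kappa_k$ runs through all elements of $B_{C(\Delta)}$ that depend only on those coordinates. For such functions, only the terms $n\leq k$ of \eqref{eq:V} survive.

It follows that each $V_k$ attains its norm, and that $V_k(f,g,h)=\|V_{k-1}\|$ for some unit vectors with $f=0$ on $F_k$. Thus the norms $\|V_k\|$ are nondecreasing. They are at most $2$, and they are positive by Step 2 above. So $\|V_{k-1}\|/\|V_k\|\longrightarrow1$.

Suppose that the property holds, and apply it to $V_k/\|V_k\|$ with $\eps=1/4$. For all large $k$ we obtain, after rescaling, a form $S$ with $\|S-V_k\|\leq1/2$ that attains its norm at a triple $(f',g',h')$ with $|f'|<1/4$ on $F_k$. Proposition~\ref{prop:key} gives $2^k\leq48\|S\|\leq120$, which is false for large $k$.
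\end{proof}

\section{Remarks and open questions}\label{sect:open}

\subsection{Real scalars}
Corollary~\ref{coro:forms}.(b) holds without metrizability. Our proof of its converse uses a countable base to place the sets $F_n$.

\begin{problem}
Let $K$ be any compact Hausdorff space such that the norm attaining trilinear forms on the real space $C(K)$ are dense. Must $K$ be totally disconnected?
\end{problem}

Neither of our arguments covers real polynomials. Such a polynomial need not be normed by the functions with values $\pm1$. On the other hand, inequality \eqref{eq:room} uses linearity in the first variable.

\begin{problem}
For $N\geq3$, are the norm attaining $N$-homogeneous polynomials on the real space $C[0,1]$ dense?
\end{problem}

\subsection{Vector-valued maps}
The hypothesis in Theorem~\ref{theo:positive}.(a) concerns the set of translates of $T$, and it does not follow from the RNP of the range. For instance, let $T\colon\Lin(\ell_2,\ell_2)\longrightarrow\ell_2$ be evaluation at a unit vector. Then $a\longmapsto T_a$ is an isometry, so $D_T$ is not an RNP set. This leaves two natural questions.

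\begin{problem}
Let $Y$ be a complex Banach space with the RNP. Are the norm attaining $N$-linear maps from a complex $C(K)$ to $Y$ dense?
\end{problem}

\begin{problem}
Does Corollary~\ref{coro:compact} extend to weakly compact operators, or to $C^*$-algebras without a unit?
\end{problem}

\end{document}
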